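# The high-power capacity of the sampled dispersive fiber channel, and a nonlinear Shannon limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the standard sampled model of optical fiber with dispersion, Kerr nonlinearity and distributed noise. Its capacity pre-log was known only to lie between 1/2 and 1. We prove that the capacity is $\frac12\log(\mathrm{SNR}/2)+o(1)$, uniformly in the block length, and that intensity modulation with direct detection achieves it. We also prove that if the field must respect a guard band, then the information rate is bounded independently of the launch power, for every transmitter and receiver.

## 1. Model and results

A block $X=Q(0)\in\mathbb C^n$ of samples propagates according to

$$dQ_k=i\big[(\mathsf DQ)_k+\gamma|Q_k|^2Q_k\big]dz+\sigma\,dW_k,\qquad 0\le z\le L,\tag{1}$$

and the output is $Y=Q(L)$. Here $\gamma\ne0$, $\sigma>0$, and the $W_k$ are independent complex Brownian motions with $\mathbb E|W_k(z)|^2=z$.

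Let $d_{jk}$ be the distance on $\mathbb Z/n\mathbb Z$, and put $w_{jk}=(1+d_{jk})^{-2}$. The dispersion matrix $\mathsf D$ may be any Hermitian matrix with

$$L|\mathsf D_{jk}|\le\kappa w_{jk},\qquad \kappa\ge1.\tag{2}$$

This includes the usual second-order dispersion at sampling rate $B$. Its DFT symbol is $\frac12\beta_2B^2\xi^2$ for $|\xi|\le\pi$, and the Fourier coefficients of $\xi^2$ are $\pi^2/3$ and $2(-1)^m/m^2$. So one can take $\kappa\asymp1+|\beta_2|B^2L$. Equation (1) is then the equation integrated by the split-step Fourier method.

Logarithms are natural and $|\cdot|$ is the Euclidean norm. Set

$$\mathsf C_n(P)=\sup_{\mathbb E|X|^2\le nP}\frac{I(X;Y)}n,\qquad N=\sigma^2L,\qquad \mathrm{SNR}=\frac PN,\qquad P_*=\frac{\kappa}{|\gamma|L},\qquad K=1+\frac{2P_*}N .$$

### Previous results

For $\mathsf D=0$, (1) is the per-sample zero-dispersion channel. Its pre-log is $1/2$ [1, 2]. Fahs, Tchamkerten and Yousefi [3] described its optimal inputs under several cost constraints, and asked about the dispersive case. Kramer [4] bounded spectral broadening and capacity for a dispersion-free waveform model.

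With dispersion, the best high-power bounds known to me are

$$\tfrac12\log(\mathrm{SNR}/2)+o(1)\le \mathsf C_n(P)\le\log(1+\mathrm{SNR}).\tag{3}$$

The upper bound is due to Kramer, Yousefi and Kschischang [5, 6]. The lower bound is due to Sefidgaran and Yousefi [7], for fixed $n$ and for the limit of split-step capacities as the step size tends to zero. With a fixed step size one gets a different channel, with different asymptotics [8].

Mitra and Stark [9] predicted that nonlinearity puts a ceiling on the rate; see also [10]. The evidence for this "nonlinear Shannon limit" consists of lower bounds on capacity. Secondini and Forestieri [11] stress that a true limit had not been demonstrated.

### New results

Throughout, $c$ denotes an absolute constant that may change from line to line.

**Theorem 1 (high-power capacity).** Fix $\gamma,\sigma,L,\kappa$. As $P\to\infty$,

$$\mathsf C_n(P)=\tfrac12\log(\mathrm{SNR}/2)+o(1),$$

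uniformly in $n\ge1$ and in $\mathsf D$ satisfying (2). This rate is achieved with positive real inputs and a receiver that observes only $|Y_1|,\dots,|Y_n|$.

**Theorem 2 (a converse at every power).** For all values of the parameters,

$$\mathsf C_n(P)\le\tfrac12\log(1+\mathrm{SNR})+\tfrac12\log K+\log\log(e+\mathrm{SNR})+c .$$

Now let $\Pi$ be the orthogonal projection onto a set of $\varphi n$ DFT frequencies, $0<\varphi<1$, called the *guard band*. For $M\ge1$, consider the spectral mask

$$\frac1L\int_0^L\frac{\mathbb E|\Pi Q(z)|^2}{\varphi n}\,dz\le MN .\tag{4}$$

It says that the mean spectral density in the guard band, averaged along the fiber, is at most $M$ times the received noise density.

**Theorem 3 (nonlinear Shannon limit).** Every input of finite power that satisfies (4) obeys

$$\frac{I(X;Y)}n\le(1-\varphi)\log K+\log\frac M\varphi+\log\log\frac{e\kappa KM}{\varphi}+c .$$

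Conversely, let $\mathsf D$ be circulant and fix $\kappa,\varphi$. As $K\to\infty$, some input satisfies (4) with $M=1$ and has $I(X;Y)/n\ge\frac23(1-\varphi)\log K-O(1)$.

The upper bound does not involve the launch power. Its leading term is Shannon's formula for the usable band, with the power frozen at order $P_*$. For a linear fiber, the same mask allows unbounded rates.

**Scope.** Like (3), these theorems concern the sampled model. They do not settle the continuous-time equation with unlimited bandwidth. Theorem 1 allows the field to fill the sampled band, while Theorem 3 treats spectrally confined fields. I have not evaluated $c$.

**Method.** The noiseless flow preserves entropy [5, 6], so the Fisher information integrated along the fiber equals twice the entropy produced. A commutator estimate, in the spirit of Hörmander [12] and of hypocoercivity [13], converts this into a bound on the Fisher score in each *phase* variable. The estimate holds for every input, including resonant ones. The exact constant also uses first-order normal forms, a classical device applied to oscillator chains in, for example, [14].

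## 2. Preliminaries

Measure $z$ in units of $L$, and put

$$q=\sqrt{2/N}\,Q,\qquad D=L\mathsf D,\qquad g=\gamma LN/2,\qquad A^2=2\,\mathrm{SNR}+2 .$$

Then $K=1+\kappa/|g|$, and Theorem 1 asserts $\mathsf C_n=\log(A/2)+o(1)$. From now on $X=q(0)$ and $Y=q(1)$.

Identify $\mathbb C^n$ with $\mathbb R^{2n}$. Dots, gradients and Laplacians are the real ones. Equation (1) becomes

$$dq=b(q)\,dz+dW,\qquad b=b_0+b_1,\qquad (b_0)_k=ig|q_k|^2q_k,\qquad b_1=iDq,\tag{5}$$

with $W$ a standard Brownian motion in $\mathbb R^{2n}$. The generator is $\mathcal L=b\cdot\nabla+\frac12\Delta$. We have $\operatorname{div}b=0$ and $b\cdot q=0$. In particular, $|q|$ is a Bessel process and there is no explosion. By (2), $D$ has operator norm at most $3\kappa$.

Write $q_k=R_ke^{i\theta_k}$ and $s_k=R_k^2$. For random variables $F_k$ at distance $z$, put $\langle F_k\rangle=\frac1n\sum_k\mathbb EF_k$. The power constraint gives $\langle s_k\rangle\le A^2$.

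Write $D_{kj}\bar q_kq_j=\Psi_{kj}+i\Phi_{kj}$ with $\Psi,\Phi$ real, so that $\Phi_{kj}=-\Phi_{jk}$. Direct calculation gives

$$b_0\cdot\nabla s_k=0,\qquad b\cdot\nabla s_k=-2\sum_j\Phi_{kj},\qquad b_0\cdot\nabla\Psi_{kj}=g(s_k-s_j)\Phi_{kj}.\tag{6}$$

Define $\hat R_k=\sqrt{1+s_k}$ and the local amplitude $S_k=\sum_jw_{kj}\hat R_j$. Since $\sum_jw_{kj}w_{jl}\le cw_{kl}$ and $|\mathcal L\hat R_j|\le|(Dq)_j|+1$,

$$\hat R_k\le S_k,\qquad|(Dq)_k|\le\kappa S_k,\qquad|\nabla S_k|\le c,\qquad|\mathcal LS_k|\le c\kappa S_k.\tag{7}$$

Given $X=x$, the density $f$ of $q(z)$ solves $\partial_zf=\frac12\Delta f-b\cdot\nabla f$. For $z>0$ it is smooth and positive, by parabolic regularity and the strong maximum principle.

Moreover, $f$ and all its derivatives decay faster than any power of $|q|$, locally uniformly in $z>0$. To see this, apply interior parabolic estimates on cylinders of radius comparable to $(1+|q|)^{-3}$, where the rescaled drift has bounded derivatives. They bound each derivative of $f$ by a polynomial in $|q|$ times a Bessel tail probability.

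Define the conditional score $p=\nabla\log f$, evaluated at $q(z)$, and

$$a_k=\partial_{\theta_k}\log f=iq_k\cdot p_k,\qquad J(z)=\langle|p_k|^2\rangle,\qquad H(z)=\tfrac1nh(q(z)\mid X),\qquad\Sigma(z)=\tfrac12\int_z^1J .$$

**Lemma 1.** For $0<z\le1$,

$$H(z)\ge\log(2\pi ez),\qquad \Sigma(z)=H(1)-H(z)\le\log\frac{A^2}{2z}.$$

*Proof.* Since $\operatorname{div}b=0$, the derivative of $\int[(f+\epsilon)\log(f+\epsilon)-\epsilon\log\epsilon]$ is $-\frac12\int|\nabla f|^2/(f+\epsilon)$. Integrating in $z$ and letting $\epsilon\to0$ gives de Bruijn's identity $\frac d{dz}h(f)=\frac12\int|\nabla f|^2/f$.

Stam's inequality [15] in $\mathbb R^{2n}$ states that $e^{h(f)/n}\int|\nabla f|^2/f\ge4\pi en$. Hence $e^{h(f)/n}\ge2\pi ez$. Take logarithms, average over $X$, and use $H(1)\le\log(\pi eA^2)$. ∎

Let $\mathcal G_k$ be generated by $X$, all the radii, and all the phases except $\theta_k$. Put $\bar a_k=\mathbb E[\,|a_k|\mid\mathcal G_k]$. The conditional density of $\theta_k$ on the circle has total variation $\bar a_k$ and minimum at most $1/2\pi$. Therefore

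$$\text{the density of }\theta_k\text{ given }\mathcal G_k\text{ is at most }\frac{1+\pi\bar a_k}{2\pi}.\tag{8}$$

**Lemma 2.** Let $J(z)<\infty$ and $\rho=\langle R_k^{-3/2}\rangle^{2/3}$. Then

$$\langle R_k^{-1}\rangle\le\sqrt J,\qquad\rho^{3/2}\le2\sqrt{J\langle R_k^{-1}\rangle},\qquad\rho\le2\sqrt J,\tag{9}$$

$$H\ge\Big\langle\log\frac{2\pi R_k}{1+\pi\bar a_k}\Big\rangle+\tfrac12\log(2\pi e)-\log(\sqrt J+2\rho).\tag{10}$$

*Proof.* Condition on $X$ and $(q_j)_{j\ne k}$. Integration by parts in the $q_k$ plane gives

$$\mathbb E[\psi'(R_k)+\psi(R_k)/R_k]=-\mathbb E[\psi(R_k)\,p_k\cdot q_k/R_k].$$

The choices $\psi=1$ and $\psi=r^{-1/2}$, with Cauchy–Schwarz, give (9).

Next let $\psi_k$ be the increasing map that sends the conditional law of $R_k$ to the standard Gaussian. The identity applies to $\psi_k$, by truncation and monotone convergence. The Gaussian $L^3$ norm is less than 2, so Hölder's inequality gives $\langle\psi_k'\rangle\le\sqrt J+2\rho$. By the chain rule, a change of variables and Jensen's inequality,

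$$\tfrac1nh(R\mid X)\ge\tfrac12\log(2\pi e)-\langle\log\psi_k'\rangle\ge\tfrac12\log(2\pi e)-\log(\sqrt J+2\rho).$$

Finally, $h(q\mid X)\ge h(R\mid X)+\sum_k[h(\theta_k\mid\mathcal G_k)+\mathbb E\log R_k]$. Apply (8). ∎

## 3. Noise randomizes the phases

All vector fields below are smooth, with derivatives of at most polynomial growth. Put

$$[b,V]=(b\cdot\nabla)V-(V\cdot\nabla)b,\qquad\mathcal BV=[b,V]+\tfrac12\Delta V.$$

For a family $V=(V_1,\dots,V_n)$ of vector fields on $\mathbb R^{2n}$, define two seminorms, both depending on $z$:

$$\|V\|=\langle|V_k\cdot p|\rangle,\qquad\|V\|_*^2=\Big\langle\sum_{m=1}^{2n}(\partial_mV_k\cdot p)^2\Big\rangle .$$

**Lemma 3.** For any families $U,T$ and any $0<\tau<z_0<1$,

$$\int_{z_0}^1\|T\|\le\int_{z_0-\tau}^1\Big(\frac2\tau\|U\|+\|T+\mathcal BU\|+\tau\|\mathcal BT\|\Big)+2\Big(\int_{z_0-\tau}^1\big(\tau^{-1}\|U\|_*^2+\tau\|T\|_*^2\big)\Big)^{1/2}.$$

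*Proof.* Fix $X=x$ and a $z$-dependent field $V$. Set

$$y=V\cdot\nabla f,\qquad G_m=\partial_mV\cdot\nabla f,\qquad F=(\partial_zV+\mathcal BV)\cdot\nabla f .$$

Differentiating the equation for $f$ gives

$$(\partial_z-\tfrac12\Delta+b\cdot\nabla)y=F-\operatorname{div}G .$$

Let $\xi=y/f$ and $\beta(\xi)=\sqrt{\xi^2+\lambda^2}$ with $\lambda>0$. Then $|\beta'|\le1$ and $0<\beta''\le1/\lambda$, so

$$\begin{aligned}(\partial_z-\tfrac12\Delta+b\cdot\nabla)\big(f\beta(\xi)\big)&=\beta'F-\operatorname{div}(\beta'G)+\beta''\big(\nabla\xi\cdot G-\tfrac12f|\nabla\xi|^2\big)\\&\le|F|-\operatorname{div}(\beta'G)+\frac{|G|^2}{2\lambda f}.\end{aligned}$$

The function $f\beta(\xi)=\sqrt{y^2+\lambda^2f^2}$, its gradient, and $G$ all decay rapidly. Integrate over $\mathbb R^{2n}\times[t-\tau,t]$ and average over $X$ and $k$. For a family $V$ this gives

$$\|V\|(t)\le\|V\|(t-\tau)+\lambda+\int_{t-\tau}^t\Big(\|\partial_zV+\mathcal BV\|+\frac{\|V\|_*^2}{2\lambda}\Big)dz .$$

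Take $V=U+(z-t+\tau)T$. Then $\partial_zV+\mathcal BV=T+\mathcal BU+(z-t+\tau)\mathcal BT$, and $\tau\|T\|(t)\le\|V\|(t)+\|U\|(t)$. Integrate over $t\in[z_0,1]$, divide by $\tau$, and optimize $\lambda$. ∎

**Lemma 4.** Let $1\le\ell\le\Lambda$ and $\ell^3\ge K\Lambda$. Put $\tau=\frac14(|g|\kappa\ell\Lambda)^{-1/2}$. Then $\tau\le\frac14$, and for $\tau<z_0<1$,

$$\int_{z_0}^1\big\langle|a_k|\,\mathbf 1\{R_k\ge\ell,\ S_k\le\Lambda\}\big\rangle\,dz\le c\sqrt{K\,\frac\Lambda\ell\,\Sigma(z_0-\tau)}.$$

If $\Lambda=A$, the restriction $S_k\le\Lambda$ may be dropped.

*Proof.* The bound on $\tau$ follows from $\ell\Lambda\ge K\ge\kappa/|g|$. With $e_k$ the $k$-th basis vector of $\mathbb C^n$, define

$$U_k=\frac{q_k}{2g(s_k+\ell^2)}\,e_k,\qquad T_k=\frac{s_k}{s_k+\ell^2}\,iq_ke_k .$$

Since $b_0=\sum_kgs_k\partial_{\theta_k}$, we have $[b_0,U_k]=-T_k$ and $[b_0,T_k]=0$. So the nonlinearity cancels in both $T+\mathcal BU$ and $\mathcal BT$.

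A field of the form $V_k=V(q_k)e_k$ satisfies

$$|[b_1,V_k]\cdot p|\le|\nabla V|\,|(Dq)_k|\,|p_k|+|V|\,|(Dp)_k|.\tag{11}$$

Also $|\nabla^mU_k|\le c/(|g|\ell^{m+1})$ for $m\le2$, while $|T_k|\le R_k$, $|\nabla T_k|\le c$ and $|\Delta T_k|\le c/\ell$. For $\Lambda=A$, Cauchy–Schwarz therefore gives

$$\begin{gathered}\|U\|\le\frac{c\sqrt J}{|g|\ell},\qquad\|U\|_*\le\frac{c\sqrt J}{|g|\ell^2},\qquad\|T\|_*\le c\sqrt J,\\ \|T+\mathcal BU\|\le\frac{cK\Lambda}{\ell^2}\sqrt J,\qquad\|\mathcal BT\|\le c\kappa\Lambda\sqrt J.\end{gathered}\tag{12}$$

For general $\Lambda$, multiply $U_k$ and $T_k$ by $\zeta_k=\zeta(S_k/\Lambda)$. Here $\zeta$ is a fixed smooth cutoff, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. By (7), $|\nabla\zeta_k|\le c/\Lambda$ and $|\mathcal L\zeta_k|\le c\kappa$. On the support of $\zeta_k$ we have $R_k\le2\Lambda$ and $|(Dq)_k|\le2\kappa\Lambda$. The product rule

$$\mathcal B(\zeta_kV)=\zeta_k\mathcal BV+(\mathcal L\zeta_k)V+(\nabla\zeta_k\cdot\nabla)V$$

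then shows that the new families also satisfy (12).

Insert (12) into Lemma 3. Up to absolute constants, the coefficients of $\sqrt{\Sigma(z_0-\tau)}$ are

$$\frac1{\tau|g|\ell},\qquad\frac{K\Lambda}{\ell^2},\qquad\tau\kappa\Lambda,\qquad\frac1{\sqrt\tau|g|\ell^2},\qquad\sqrt\tau .$$

Each is at most $c\sqrt{K\Lambda/\ell}$. Finally, $|T_k\cdot p|\ge|a_k|/2$ on the event in question. ∎

Put $\omega(r)=\min(1,r/A)^{3/5}$ and $\tau_*=\frac14\min(1,(|g|A)^{-1/2})$. For $2\tau_*\le z_0<1$ we claim

$$\int_{z_0}^1\langle\omega(R_k)|a_k|\rangle\,dz\le c\sqrt{K\,\Sigma(z_0/2)}.\tag{13}$$

Split into the region $R_k\ge\ell=A$ and the shells $\ell\le R_k<2\ell$, where $\ell=2^{-m}A$ and $m\ge1$. Each piece contributes at most $c\,2^{-3m/5}2^{m/2}\sqrt{K\Sigma(z_0/2)}$, with $m=0$ for the first region. When $\ell^3\ge KA$, this is Lemma 4. Otherwise $\ell<\sqrt{KA/\ell}$, and it follows from $|a_k|\le R_k|p_k|$ and Cauchy–Schwarz. Summing over $m$ proves (13).

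## 4. Proof of Theorem 3

**Upper bound.** In our units the mask reads $\int_0^1\langle|(\Pi q)_k|^2\rangle\,dz\le2\varphi M$. Put

$$\Theta=1+\Sigma(\tfrac14),\qquad\ell_0^2=KM\Theta/\varphi,\qquad\nu=\tfrac35 .$$

These are finite by Lemma 1.

Since $2\nu>1$, there is an absolute constant $c_0$ with $\sum_jw_{kj}^\nu\le c_0$. Hence $\langle S_k^\nu\rangle\le c_0(1+\langle R_k^\nu\rangle)$. Fix $c_1\ge1$ with $c_0c_1^{-\nu}\le\frac12$. The part of $\langle R_k^\nu\rangle$ where $S_k>c_1R_k$ can be absorbed on the left, which gives

$$\langle S_k^\nu\rangle\le2c_0\big(1+\langle R_k^\nu\mathbf 1\{S_k\le c_1R_k\}\rangle\big).\tag{14}$$

We now show that large amplitudes leak into the guard band. Since $\Pi_{kk}=\varphi$, the variable $(\Pi q)_k$ equals $\varphi R_ke^{i\theta_k}$ plus a $\mathcal G_k$-measurable term. A circle meets a disc of radius $t$ in an arc of length at most $2\pi t$. So (8) gives

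$$\Pr\big(|(\Pi q)_k|\le t\mid\mathcal G_k\big)\le\frac{t(1+\pi\bar a_k)}{\varphi R_k}.$$

Let $\ell^2\ge2c_1K$. Use Chebyshev's inequality on the event $|(\Pi q)_k|>t$, and Lemma 4 with $\Lambda=2c_1\ell$ on its complement. With $t^2=\varphi M(\ell/\ell_0)^{2/3}$ we obtain

$$\int_{1/2}^1\big\langle\mathbf 1\{R_k\ge\ell,\ S_k\le2c_1\ell\}\big\rangle\,dz\le\frac{2\varphi M}{t^2}+\frac{ct\sqrt{K\Theta}}{\varphi\ell}\le c\Big(\frac{\ell_0}\ell\Big)^{2/3}.$$

For $\ell^2<2c_1K$ the final bound is trivial, because $\ell_0^2\ge K$. As $\nu<2/3$, summing over dyadic $\ell$ in (14) yields

$$\int_{1/2}^1\langle S_k^\nu\rangle\,dz\le c\,\ell_0^\nu.\tag{15}$$

Next we bound $\Theta$. Comparison with the density proportional to $\exp(-(|q_k|/\ell)^\nu)$ shows that, for any $\ell>0$,

$$h(q_k)\le2\log\ell+c+\ell^{-\nu}\,\mathbb ER_k^\nu.\tag{16}$$

By (7) and concavity, $\mathcal L(S_k^\nu)\le c\kappa S_k^\nu$. Apply Gronwall's inequality from each $z\in[1-\frac1{2\kappa},1]$ and average. Then (15) gives $\langle S_k^\nu\rangle(1)\le c\kappa\ell_0^\nu$. By (16), $H(1)\le\log\ell_0^2+c\log(e\kappa)$. Lemma 1 now gives

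$$\Theta\le\log\Theta+c\log(e\kappa KM/\varphi),\qquad\text{so}\qquad\Theta\le c\log(e\kappa KM/\varphi).\tag{17}$$

By (15) and the mask, some $z\in[\frac12,1]$ has both $\langle R_k^\nu\rangle\le c\ell_0^\nu$ and $\langle|(\Pi q)_k|^2\rangle\le c\varphi M$.

Take a matrix whose columns form an orthonormal basis of $\ker\Pi$. By Cauchy–Binet, some set $\mathcal S$ of $(1-\varphi)n$ rows has a minor of squared modulus at least $2^{-n}$. Changing variables to $(\Pi q,(q_k)_{k\in\mathcal S})$, and using the Gaussian entropy bound on the range of $\Pi$ together with (16), we get

$$h(q(z))\le h(\Pi q)+\sum_{k\in\mathcal S}h(q_k)+n\log2\le n\big[\varphi\log M+(1-\varphi)\log\ell_0^2+c\big].$$

By data processing and Lemma 1, $I(X;Y)\le h(q(z))-nH(z)\le h(q(z))$. Insert the definition of $\ell_0$ and (17).

**Lower bound.** Let $X$ be white Gaussian on $\ker\Pi$, with variance $\lambda^2=\delta|g|^{-2/3}$ per complex mode. Here $\delta=\delta(\kappa,\varphi)$ is small, and $\lambda\ge1$ once $K$ is large.

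By (7), $\mathcal L(S_k^6)\le c\kappa S_k^6$, so $\mathbb ER_k^6\le ce^{c\kappa}\lambda^6$. Duhamel's formula gives $q(z)=e^{izD}X+Z+Z'$. Here $Z$ is white noise of variance $2z$ per sample, and the nonlinear term satisfies $\langle|Z'_k|^2\rangle\le ce^{c\kappa}\delta^3\le\varphi/8$.

Since $D$ commutes with $\Pi$ and $(1+8^{-1/2})^2<2$, the mask holds with $M=1$. The estimate $(1-\Pi)e^{-iD}Y$ of $X$ has mean-square error at most $4n$. Therefore $I(X;Y)\ge(1-\varphi)n\log\big((1-\varphi)\lambda^2/4\big)$, as required. ∎

## 5. Proof of Theorem 2

We use the duality bound [16] with a modified half-Gaussian reference law. For $0<\epsilon\le1$, let

$$v(r)=\frac{r\,(r^2+\epsilon^2A^2)^{3/10}}{(r^2+A^{3/4})^{4/5}}.$$

Subadditivity of fractional powers gives

$$\Big(\frac{r^2}{r^2+A^{3/4}}\Big)^{4/5}\le v(r)\le1+\Big(\frac{\epsilon A}r\Big)^{3/5},\qquad\frac1{v(r)}\le\epsilon^{-3/5}\Big(\omega(r)+\frac1r\Big).\tag{18}$$

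Let $\mu$ be the law on $\mathbb C$ with independent uniform phase and radial density $v(r)e^{-r^2/2A^2}/Z_0$. By (18), $A/c\le Z_0\le A\sqrt{\pi/2}\,(1+c\epsilon^{3/5})$. Define

$$\mathcal I(z)=\tfrac1n\mathbb E\,\mathrm{KL}\big(P_{q(z)|X}\,\|\,\mu^{\otimes n}\big)=-H(z)+\log(2\pi Z_0)+\frac{\langle s_k\rangle}{2A^2}+\Big\langle\log\frac{R_k}{v(R_k)}\Big\rangle.\tag{19}$$

The chain rule and data processing give

$$I(X;Y)+\mathrm{KL}\big(P_{q(z)}\,\|\,\mu^{\otimes n}\big)\le n\,\mathcal I(z).\tag{20}$$

Put $\Gamma_k=(1+\pi\bar a_k)/v(R_k)$. By (10), for almost every $z$,

$$\mathcal I(z)\le\log(A/2)+c\epsilon^{3/5}+\log(\sqrt J+2\rho)+\langle\log\Gamma_k\rangle.\tag{21}$$

By (18), (9), (13) and $|a_k|\le R_k|p_k|$,

$$\int_{z_0}^1\langle\Gamma_k\rangle\,dz\le c\,\epsilon^{-3/5}\sqrt{K(1+\Sigma(z_0/2))}\qquad(z_0\ge2\tau_*).\tag{22}$$

Average (21) over $[y/2,y]$, using $\rho\le2\sqrt J$ and Jensen's inequality. For $4\tau_*\le y\le1$,

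$$\frac2y\int_{y/2}^y\mathcal I\le\log A+\tfrac12\log K+\log\big(1+\Sigma(y/4)\big)+\log\frac1{\epsilon y^2}+c.\tag{23}$$

Take $y=\epsilon=1$. Theorem 2 follows from (20) and $\Sigma(\frac14)\le\log(2A^2)$. ∎

## 6. Theorem 1: the converse

Fix $g$ and $\kappa$. Consider any sequence of block lengths, matrices and inputs with $A\to\infty$ and $I(X;Y)/n\ge\log(A/2)$. It suffices to show that $I(X;Y)/n-\log(A/2)\to0$.

Fix $\epsilon,z_0\in(0,1)$. Constants $C$ may depend on $g,\kappa,\epsilon,z_0$, but not on the member of the sequence. Set

$$u(z)=\mathcal I(1)-\log(A/2)+\Sigma(z).$$

Then $u'=-J/2$ almost everywhere. By (20), $u(1)\ge I(X;Y)/n-\log(A/2)\ge0$, and so $u\ge\Sigma\ge0$.

### Step 1. The reference law is almost conserved

For $\ell\ge A^{3/8}$, let

$$F=\sum_k\log(s_k+\ell^2),\qquad \xi_k=\frac{q_k}{s_k+\ell^2},\qquad E=g^{-1}\,\xi\cdot D\xi .$$

By (6) and the antisymmetry of $\Phi$,

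$$b\cdot\nabla F=\sum_{k,j}\frac{(s_k-s_j)\Phi_{kj}}{(s_k+\ell^2)(s_j+\ell^2)}=b_0\cdot\nabla E .$$

Hence $\mathcal L(F-E)=\frac12\Delta(F-E)-b_1\cdot\nabla E$. Since $|\nabla^m\xi_k|\le c\ell^{-m-1}$ for $m\le2$,

$$|E|+|\Delta E|+|\Delta F|\le Cn\ell^{-2},\qquad|b_1\cdot\nabla E|\le C\sqrt n\,|q|\,\ell^{-3}.$$

By Itô's formula, $\langle\log(s_k+\ell^2)\rangle$ varies by $O(A^{-1/8})$ over $[0,1]$. The last term of (19) is a linear combination of two such averages, with $\ell=A^{3/8}$ and $\ell=\epsilon A$. Also $\langle s_k\rangle$ varies by at most 2. Thus

$$\mathcal I(z)=\log(A/2)+u(z)+o(1)\quad\text{uniformly in }z\in(0,1].\tag{24}$$

### Step 2. The entropy production is bounded

By (23), (24) and $\log(1+x)\le2+x/8$,

$$y\,u(y)\le C+\tfrac12\cdot\tfrac y4\,u(\tfrac y4)\qquad(4\tau_*\le y\le1).$$

Lemma 1 and the case $y=1$ of (23) give $u(y)\le C\log(A/y)$ for all $y\in(0,1]$. Since $\tau_*\le CA^{-1/2}$, it follows that $yu(y)\le C$ for $y<4\tau_*$.

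So the finite number $\sup_yyu(y)$ is at most $C$ plus half of itself. With (20) and (24), this gives

$$\Sigma(z)\le C/z,\qquad\tfrac1n\mathrm{KL}\big(P_{q(z)}\,\|\,\mu^{\otimes n}\big)\le C/z.\tag{25}$$

### Step 3. Small amplitudes and resonances are rare

Under $\mu$, the density of $R/A$ is at most the fixed integrable function $c(1+x^{-3/5})e^{-x^2/2}$. We use the entropy inequality

$$\mathbb E\,G\le\mathrm{KL}\big(P_{q(z)}\|\mu^{\otimes n}\big)+\log\mathbb E_{\mu^{\otimes n}}e^G .$$

For $\mathcal E\subset\mathbb C$, take $G=\log(1/\mu(\mathcal E))\sum_k\mathbf 1\{q_k\in\mathcal E\}$. For $z\ge z_0/2$, (25) then gives $\langle\mathbf 1\{q_k\in\mathcal E\}\rangle\le C/\log(1/\mu(\mathcal E))$.

From now on, "tight" and "in probability" refer to the experiment in which $k$ is uniform and $z$ is uniform on $[z_0,1]$. We have shown that

$$R_k/A\text{ is tight in }(0,\infty).\tag{26}$$

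Let $\mathcal R_{jk}=\{|s_j-s_k|\le\delta A^2\}$, and let $\pi_\delta$ be its probability under $\mu\otimes\mu$. Then $\pi_\delta\to0$ as $\delta\to0$, uniformly in $A$.

Finner's inequality [17] states the following for product measures. If each $\psi_e\ge0$ depends only on the coordinates in a set $e$, and the weights $t_e\ge0$ satisfy $\sum_{e\ni k}t_e\le1$ for every $k$, then $\mathbb E\prod_e\psi_e^{t_e}\le\prod_e(\mathbb E\psi_e)^{t_e}$.

Apply it to pairs $e=\{j,k\}$, with $t_e=w_{jk}/2$ and $\psi_e=\exp(\mathbf 1_{\mathcal R_{jk}}\log(1/\pi_\delta))$. Here $\mathbb E\psi_e\le2$. The entropy inequality with $G=\sum_et_e\log\psi_e$ gives

$$\eta_\delta:=\sup_{z\ge z_0/2}\ \frac1n\sum_{j\ne k}w_{jk}\Pr(\mathcal R_{jk})\le\frac C{\log(1/\pi_\delta)}.\tag{27}$$

### Step 4. The phase scores tend to zero

Fix $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$. Fix a smooth $\phi$ with $0\le\phi\le1$, supported in $[-1,1]$ and equal to 1 near 0. Let $\delta<\frac12\min\operatorname{supp}\chi$, and put

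$$\chi_k=\chi(s_k/A^2),\qquad\phi_{kj}=\phi\big((s_k-s_j)/(\delta A^2)\big).$$

Constants may now depend on $\chi$ and $\phi$. Dependence on $\delta$ is shown by a subscript.

Let $F_k$ be a function of $s_k$ with derivative $\chi_k/2$, and define

$$E_k=\chi_k\sum_{j\ne k}\frac{(1-\phi_{kj})\Psi_{kj}}{g(s_k-s_j)},\qquad U_k=\frac{\chi_kq_k}{2gs_k}\,e_k,\qquad T_k=i\nabla(F_k+E_k).$$

Then $i\nabla F_k\cdot p=\chi_ka_k$ and $[b_0,U_k]=-i\nabla F_k$.

The $j$-th summand of $E_k$ is a smooth function of $(q_k/A,q_j/A)$. Its $q$-derivatives of order $m\le3$ are bounded by $C_\delta w_{jk}A^{-m}$. Together with (11) and Cauchy–Schwarz, this gives

$$\begin{gathered}\|U\|\le\frac{C\sqrt J}A,\qquad\|U\|_*\le\frac{C\sqrt J}{A^2},\qquad\|T\|_*\le C_\delta\sqrt J,\\ \|i\nabla E\|+\|T+\mathcal BU\|+\|[b_1,i\nabla E]\|+\|\Delta T\|\le\frac{C_\delta\sqrt J}A .\end{gathered}$$

It remains to bound $\|\mathcal BT\|$. Both $b$ and $b_0$ are Hamiltonian, that is, of the form $V=i\nabla\mathcal H$. Such a field satisfies $[V,i\nabla F]=i\nabla(V\cdot\nabla F)$ for every smooth $F$. By (6),

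$$[b,T_k]=-i\nabla\Big(\chi_k\sum_{j\ne k}\phi_{kj}\Phi_{kj}\Big)+[b_1,i\nabla E_k].$$

The $j$-th term of the sum is supported in $\mathcal R_{jk}$, and $R_j,R_k\asymp A$ on its support. Derivatives of the cutoffs produce only phase directions, since $i\nabla s_l\cdot p=2a_l$. So the product of this term with $p$ has absolute value at most

$$Cw_{jk}\Big[A\,\mathbf 1_{\mathcal R_{jk}}(|p_j|+|p_k|)+\delta^{-1}\big(\omega(R_j)|a_j|+\omega(R_k)|a_k|\big)\Big].$$

By Cauchy–Schwarz, for $z\ge z_0/2$,

$$\|\mathcal BT\|\le CA\sqrt{\eta_\delta J}+C_\delta\big(\sqrt J+\langle\omega(R_k)|a_k|\rangle\big).$$

Apply Lemma 3 with $\tau=t/A$, where $t$ is fixed. By (13) and (25),

$$\int_{z_0}^1\langle\chi_k\bar a_k\rangle\,dz=\int_{z_0}^1\langle\chi_k|a_k|\rangle\,dz\le\frac Ct+Ct\sqrt{\eta_\delta}+o(1).$$

Let $A\to\infty$, then $\delta\to0$ using (27), and then $t\to\infty$. The left side therefore tends to 0. Since $\chi$ was arbitrary, (26) shows that $\bar a_k\to0$ in probability.

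### Step 5. Conclusion

By Step 4, (26) and the lower bound on $v$ in (18), $\log_+\Gamma_k\to0$ in probability. By (22) and (25), these variables are uniformly integrable. Hence $\int_{z_0}^1\langle\log_+\Gamma_k\rangle\to0$.

Likewise $R_k^{-1}\to0$ in probability, and it is bounded in $L^{3/2}$ by (9) and (25). So $\int_{z_0}^1\langle R_k^{-1}\rangle\to0$. The middle inequality of (9) then gives $\int_{z_0}^1\rho\to0$.

By (21) and (24),

$$e^u\le(\sqrt J+2\rho)e^{\varepsilon(z)},\qquad\text{where}\quad\varepsilon(z)=c\epsilon^{3/5}+\langle\log_+\Gamma_k\rangle+o(1).$$

As $u\ge0$, this implies $\sqrt Je^{-u}\ge1-\varepsilon(z)-2\rho$. Using $x^2\ge2x-1$,

$$(e^{-2u})'=Je^{-2u}\ge1-2\varepsilon(z)-4\rho .$$

Integrating over $[z_0,1]$ gives $\liminf e^{-2u(1)}\ge1-z_0-c\epsilon^{3/5}$. Recall that $0\le I(X;Y)/n-\log(A/2)\le u(1)$. Letting $z_0,\epsilon\to0$ proves the converse. ∎

## 7. Theorem 1: achievability

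Intensity modulation is the scheme used in [2, 7]. To obtain uniformity in $n$, we choose amplitudes that avoid resonances.

### The input

Fix $\epsilon>0$. By truncating and slightly contracting the half-Gaussian, choose a density on some interval $[\alpha,1/\alpha]$, $0<\alpha<1$, with these properties:

- it is bounded above and away from zero;
- its second moment is less than 1;
- its entropy is at least $\frac12\log(\pi e/2)-\epsilon$.

Draw $x_1,\dots,x_n$ in turn from this density, conditioning $x_k$ on

$$|x_k-x_j|\ge\delta\,d_{jk}^{-3/2}\quad\text{for all }j<k.$$

Each step excludes a set of length at most $c\delta$. So for a small fixed $\delta$ and all large $A$, the input $X=Ax$ satisfies $\mathbb EX_k^2\le A^2-2$, and its entropy as a real vector satisfies

$$\tfrac1nh(X)\ge\log A+\tfrac12\log(\pi e/2)-2\epsilon.\tag{28}$$

Constants $C$ now depend only on $g,\kappa,\alpha,\delta$.

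There are at most $2^{m+1}$ sites $j$ with $2^m\le d_{jk}<2^{m+1}$. Their values $x_j$, together with $x_k$, are pairwise $\delta2^{-3(m+2)/2}$-separated. Summing a harmonic series gives

$$\sum_{j:\,2^m\le d_{jk}<2^{m+1}}\frac{w_{jk}}{|x_j-x_k|}\le C(m+1)2^{-m/2}.\tag{29}$$

### The amplitudes decouple

Condition on $X$. By (7) and Gronwall's inequality, $\mathbb ES_k\le CA$.

Write $\hat R_k=X_k+M_k+V_k$, where $M_k=\int\nabla\hat R_k\cdot dW$ has quadratic variation at most $z$. By (6),

$$V_k(z)=V_k(0)+\int_0^z\Big(\tfrac12\Delta\hat R_k-\sum_{j\ne k}\frac{\Phi_{kj}}{\hat R_k}\Big),\qquad|V_k(0)|\le\frac CA,\qquad0\le\tfrac12\Delta\hat R_k\le\frac1{\hat R_k}.$$

A star denotes the running maximum of the absolute value. Put $e(z)=\max_k\mathbb EV_k^*(z)$, which is finite. We show that $e(1)\to0$.

First, Markov's inequality on the event $\hat R_k<X_k/2$ gives $\mathbb E\hat R_k^{-1}\le C(1+e(z))/A$.

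Next fix $j\ne k$ and put $\lambda=|X_j-X_k|\le A/\alpha$. We claim that

$$\mathbb E\sup_{t\le z}\Big|\int_0^t\frac{\Phi_{kj}}{\hat R_k}\Big|\le Cw_{jk}\frac A\lambda\Big(\min(1,\lambda^{-1})+\int_0^ze\Big).\tag{30}$$

The integrand is at most $\kappa w_{jk}\hat R_j$ in absolute value. This proves (30) when $\lambda<1$.

For $\lambda\ge1$, let $\tau$ be the first distance at which $|\hat R_j-X_j|+|\hat R_k-X_k|\ge\alpha^2\lambda/2$.

*Before $\tau$.* Here $\hat R_j,\hat R_k\asymp A$ and $|s_k-s_j|\ge A\lambda/C$. The function

$$E=\frac{\Psi_{kj}}{g\hat R_k(s_k-s_j)}$$

satisfies $b_0\cdot\nabla E=\Phi_{kj}/\hat R_k$ and $|\nabla^mE|\le Cw_{jk}\lambda^{-1-m}$ for $m\le2$. By Itô's formula,

$$\frac{\Phi_{kj}}{\hat R_k}\,dz=dE-\big(b_1\cdot\nabla E+\tfrac12\Delta E\big)dz-\nabla E\cdot dW .$$

Using $\mathbb E|(Dq)_l|\le CA$ and Doob's inequality, this part contributes at most $Cw_{jk}A/\lambda^2$.

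*After $\tau$.* At a distance $t\ge\tau$, let $M^*=M_j^*(t)+M_k^*(t)$ and $V^*=V_j^*(t)+V_k^*(t)$. Then $M^*+V^*\ge\alpha^2\lambda/2$. Considering which of the two is larger gives

$$\hat R_j(t)\le\frac{CA}\lambda(M^*+V^*)\le\frac{CA}\lambda\Big(V^*+\frac{(M^*)^2}\lambda\Big).$$

Hence $\mathbb E[\hat R_j(t)\mathbf 1\{\tau\le t\}]\le\frac{CA}\lambda(e(t)+\lambda^{-1})$. Integrating in $t$ completes the proof of (30).

Sum (30) over $j$, using (29) and $\lambda\ge\delta Ad_{jk}^{-3/2}$:

$$e(z)\le\frac CA+C\sum_{m\ge0}(m+1)2^{-m/2}\min\Big(1,\frac{2^{3m/2}}A\Big)+C\int_0^ze .$$

By dominated convergence and Gronwall's inequality, $e(1)\to0$ as $A\to\infty$, uniformly in $n$, $D$ and $X$.

### The rate

Let $\beta_t(x)=x^2/2$ for $|x|\le t$, and $\beta_t(x)=t|x|-t^2/2$ otherwise. This function is $t$-Lipschitz and at most $x^2/2$. Comparison with the density proportional to $e^{-\beta_t}$ gives, at $z=1$,

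$$h(X_k\mid\hat R_k)\le\mathbb E\beta_t(M_k+V_k)+\log\int e^{-\beta_t}\le\tfrac12+t\,\mathbb E|V_k|+\log\int e^{-\beta_t}.$$

Letting $A\to\infty$ and then $t\to\infty$ shows that $h(X_k\mid\hat R_k)\le\frac12\log(2\pi e)+o(1)$, uniformly. With (28),

$$\tfrac1nI(X;|Y_1|,\dots,|Y_n|)\ge\tfrac1nh(X)-\tfrac1n\sum_kh(X_k\mid\hat R_k)\ge\log(A/2)-2\epsilon-o(1).$$

Since $\epsilon$ was arbitrary, Theorem 1 follows. ∎
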